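\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\transp}{\,^t}
\newcommand{\ttt}{\mathfrak{(t)}}
\newcommand{\hhh}{\mathfrak{(h)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $M\subset\C^N$ be a minimal generic real submanifold of any codimension $d$, possibly of infinite type. If $M$ is smooth and its Levi determinant has finite order along the complex tangent directions at a point, we prove that smooth CR automorphisms are determined by a finite jet at that point. If one Levi form is invertible, class $\mathcal C^3$ is enough and the order is $d+1$, or $2d$ when minimality is assumed at the point only. The proofs use chains of stationary discs.
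\end{abstract}

\title[Chains of stationary discs and finite jet determination]{Chains of stationary discs and finite jet determination for minimal generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Since Poincar\'e it has been known that a real submanifold of $\C^N$, $N\ge2$, usually has few symmetries. One way to measure this rigidity is to ask how many derivatives at a point are needed to identify an automorphism. For $p\in M$, let $Aut(M,p)$ be the group of germs of biholomorphisms which fix $p$ and preserve $M$. The model answer is due to Cartan, Tanaka, Chern and Moser.

\begin{theo}[\cite{ch-mo}]
Let $M$ be a real analytic hypersurface whose Levi form at $p$ is invertible. Two elements of $Aut(M,p)$ with the same $2$-jet at $p$ are equal.
\end{theo}

In the real analytic category this extends far. Baouendi, Mir and Rothschild \cite{BMR} proved finite jet determination for all minimal, holomorphically non-degenerate generic submanifolds. When the Levi forms of a minimal submanifold of codimension $d$ have no common kernel, Baouendi, Ebenfelt and Rothschild \cite{BER1} obtained the order $d+1$. The survey \cite{la-mi} describes this theory.

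Minimality is the natural hypothesis here. It says that complex tangent curves issued from $p$ fill a neighborhood of $p$, and it governs the extension of CR functions \cite{tu0}. For real analytic submanifolds it is equivalent to finite type. For smooth ones it is much weaker, and it cannot be read from the Taylor series. The smooth results of Ebenfelt \cite{eb}, Ebenfelt and Lamel \cite{eb-la} and Kim and Zaitsev \cite{ki-za} concern finitely non-degenerate points of finite type.

A second approach, through the stationary discs of Lempert \cite{le} and Tumanov \cite{tu}, was initiated by Bertrand and Blanc-Centi \cite{be-bl}. With Meylan, they used it to prove $2$-jet determination for fully non-degenerate submanifolds of class $\mathcal C^4$ \cite{bbm}. Their hypothesis was weakened in \cite{tu3,be-me} and most recently in \cite{be-me2}. All these theorems require an invertible Levi form, linearly independent Levi forms, and a further condition. The first two conditions alone do not give $2$-jet determination \cite{me,gr-me}. Discs with poles of higher order have been used for special classes of Levi degenerate submanifolds of finite type \cite{be-de,be-de-la,al}.

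In this paper we dispense with finite type, in every codimension. Let $\lambda(x,c)$ be the determinant of the Levi form at $x\in M$ in the conormal direction $c\in\R^d$. Our main result is the following.

\begin{theo}\label{main}
Let $M\subset\C^N$ be a $\mathcal C^\infty$ generic real submanifold, minimal at each of its points, and let $p\in M$. Assume that $X_1\cdots X_e\lambda(p,c)\ne0$ for some $c\in\R^d$, some $e\ge0$ and some complex tangent vector fields $X_1,\dots,X_e$. Then there is an integer $k$ such that germs at $p$ of $\mathcal C^\infty$ CR automorphisms of $M$ are uniquely determined by their $k$-jet at $p$.
\end{theo}

Under these hypotheses $M$ may be of infinite type at $p$, it need not be finitely non-degenerate, and its formal automorphisms need not be determined by any finite jet (Example \ref{ex1}). The statement is therefore out of reach of arguments on power series alone. The condition on $\lambda$ cannot be replaced by the density of Levi non-degenerate points (Example \ref{ex2}).

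The case $e=0$ is Levi non-degeneracy in the sense of Tumanov. There we obtain explicit orders, with little smoothness.

\begin{theo}\label{main2}
Let $M\subset\C^N$ be a $\mathcal C^3$ generic real submanifold of codimension $d$, Levi non-degenerate at $p$ in the sense of Tumanov. Let $F$ be a germ at $p$ of CR automorphism of $M$ of class $\mathcal C^2$. Then $F$ is the identity in each of the following cases:
\begin{enumerate}[i.]
\item $M$ is minimal at $p$ and $F(x)=x+o(|x-p|^{2d})$;
\item $M$ is minimal at every point near $p$ and $F(x)=x+o(|x-p|^{d+1})$.
\end{enumerate}
\end{theo}

Linear independence of the Levi forms implies minimality near $p$. So the further conditions of \cite{bbm,tu3,be-me,be-me2} are not needed for finite determination, and the order of \cite{BER1} holds in class $\mathcal C^3$.

\begin{cor}
Let $M$ be a $\mathcal C^3$ generic real submanifold of codimension $d$. Assume that its Levi forms at $p$ are linearly independent and that some real linear combination of them is invertible. Then elements of $Aut(M,p)$ are uniquely determined by their $(d+1)$-jet at $p$.
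\end{cor}

We do not claim that these orders are optimal when $d>1$. Our method does not apply when the Levi determinant vanishes identically.

Earlier uses of stationary discs look for one family of discs through $p$ which fills an open set. We use chains of discs instead, and we follow along them a single real function $\mu$ built from $F-\mathrm{id}$. On each disc $\mu$ is a trigonometric polynomial of bounded degree, so its zeros propagate. The main point for Theorem \ref{main2} is that their order drops only when the dimension of the zero set grows, however long the chain is. For Theorem \ref{main} we attach no disc at the degenerate point. We approach it through discs of decreasing size, and we compare the integrals of a small negative power of $|\mu|$ at successive scales.

Pairing a lift with a holomorphic vector field along the disc goes back to Lempert \cite{le}. Small stationary discs in higher codimension were constructed by Tumanov \cite{tu}, and higher order poles were introduced by Bertrand and Della Sala \cite{be-de}. Our chains are modeled on Segre sets \cite{BER1}, and on the use of rational curves to bound vanishing orders of vector fields \cite{hw-mo}.

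Section 1 contains the definitions and introduces $\mu$. In Section 2 we construct two families of stationary discs. Section 3 describes the sets which they sweep and the behavior of $\mu$ along them. Both theorems are proved in Section 4.

\section{Preliminaries}

We write $\partial\Delta$ for the unit circle and $H^1$ for the Sobolev space $H^1(\partial\Delta)$. It is a Banach algebra, on which composition with a $\mathcal C^{j+1}$ function is a $\mathcal C^j$ map. A function on $\partial\Delta$ is called \emph{holomorphic} if its Fourier coefficients of negative index vanish.

\subsection{Minimal and non-degenerate generic submanifolds}
Let $M\subset\C^N=\C^n_z\times\C^d_w$, with $n,d\ge1$, be generic and of class $\mathcal C^3$ at least. We take $p=0$ and write $M$ as
\begin{equation}\label{eqM}
r:=\re w-\varphi(z,v)=0,\qquad v=\im w,\quad \varphi(0)=0,\quad d\varphi(0)=0 .
\end{equation}
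We use $(z,v)$ as coordinates on $M$ and denote by $Z:M\to\C^N$ the inclusion. Let $L_1,\dots,L_n$ be a basis of $T^{1,0}M$. The \emph{Levi determinant} is
$$\lambda(x,c)=\det\Big(\sum_{j=1}^dc_j\,\partial\bar\partial r_j(L_k,\bar L_l)(x)\Big)_{k,l},\qquad (x,c)\in P:=M\times\R^d .$$
The manifold $P$ has dimension $2N$. For $y=(x,c)\in P$ we put
$$\D_y=T^c_xM\oplus\R^d,\qquad K_y=T^{0,1}_xM\oplus\C^d,\qquad\text{so that }\D_y=\re K_y .$$

\begin{defi}
The submanifold $M$ is \emph{minimal} at $x$ if every $\mathcal C^1$ submanifold $S\subset M$ through $x$ with $T^cM|_S\subset TS$ is open in $M$. We also consider the conditions
\begin{itemize}
\item[$\ttt$] $\lambda(p,c)\neq0$ for some $c\in\R^d$;
\item[$\hhh$] $M$ is $\mathcal C^\infty$, and $X_1\cdots X_e\lambda(p,c)\ne0$ for some $c\in\R^d$, some $e\geq0$ and some sections $X_1,\dots,X_e$ of $T^cM$.
\end{itemize}
When $\ttt$ holds, $M$ is \emph{Levi non-degenerate at $p$ in the sense of Tumanov}.
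\end{defi}

Any such $S$ contains the local CR orbit of $x$, so this is the usual notion of minimality. Both conditions depend only on the ideal generated by the coefficients of the polynomial $\lambda(x,\cdot)$, and hence not on the choices made. At a point of finite type, $\hhh$ simply says that $\lambda$ is not flat. For instance, it holds on every smooth hypersurface of finite type in $\C^2$ \cite{ko}.

\begin{example}\label{ex1}
For integers $a\ge1$ and $d\ge2$, let $M\subset\C^{1+d}$ be given by
$$\re w_1=|z|^{2a},\qquad \re w_j=e^{-j/|z|^2},\quad 2\le j\le d .$$
It is of finite type where $z\ne0$, hence minimal everywhere, and it satisfies $\hhh$ at $0$. It is of infinite type at $0$, and is not finitely non-degenerate there if $a\ge2$. It has the same Taylor series as $\{\re w_1=|z|^{2a}\}\times i\R^{d-1}$. That product also satisfies $\hhh$, and is preserved by $w_2\mapsto w_2+w_2^{2k+1}$ for every $k\geq1$. In particular, minimality cannot be omitted from our theorems.
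\end{example}

\begin{example}\label{ex2}
Let $\chi$ be a smooth function on $\C$ equal to $\exp(-w^{-1/3})$ for $\re w\ge0$. Consider near $0\in\C^3$ the hypersurface of finite type
$$\re w=|z_1|^2+\big(\im (z_2\overline{\chi(w)})\big)^2 .$$
Off the $z_2$-axis it is connected and real analytic, and it is strictly pseudoconvex at $(0,0,iv)$ for $v\ne0$. So it is Levi non-degenerate on a dense open set. Yet $(z_1,z_2+\chi(w),w)$ is a smooth CR automorphism tangent to the identity to infinite order at $0$.
\end{example}

We use two classical facts on CR functions of class $\mathcal C^1$. Near any point they are uniform limits of holomorphic polynomials (Baouendi and Treves, see \cite[Chapter 13]{bo}). On a smooth $M$ their support is a union of CR orbits \cite[Chapter II]{tr}. Thus, if $M$ is smooth, connected and everywhere minimal, a CR function which vanishes on a non-empty open set vanishes identically.

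\subsection{The moment function}
\begin{defi}
A \emph{linear pair} $(\theta,u)$ on $M$ consists of a complex $d\times N$ matrix $\theta$ and a CR map $u:M\to\C^N$, both of class $\mathcal C^2$, such that $\re(\theta u)=0$. Its \emph{moment function} is the real function
$$\mu(x,c)=-i\,c\,\theta(x)u(x)$$
on $P$. We denote by $\lambda_\theta(x,c)$ the determinant of the $N\times N$ matrix with rows $\theta_1,\dots,\theta_d$, $c\bar L_1\theta,\dots,c\bar L_n\theta$.
\end{defi}

Since $i\partial_{c_j}\mu=\theta_ju$ and $i\bar L_k\mu=(c\bar L_k\theta)u$, we have
\begin{equation}\label{recover}
\lambda_\theta(x,c)\ne0\ \text{ and }\ d\mu(x,c)=0\quad\Longrightarrow\quad u(x)=0 .
\end{equation}

\begin{lemma}\label{lempair}
Let $F$ be a germ of $\mathcal C^2$ CR automorphism of $M$ fixing $0$. Then
$$u(x)=F(x)-x,\qquad \theta(x)=\int_0^1\partial r\big(x+su(x)\big)\,ds$$
form a linear pair. Moreover $\lambda_\theta=a\lambda+O(|u|+|du|)$ for bounded $c$, where $a$ is a nowhere zero continuous function on $M$.
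\end{lemma}
\begin{proof}
We have $0=r(F(x))-r(x)=2\re(\theta u)$. The matrix $\theta-\partial r$ and its first derivatives are $O(|u|+|du|)$. Finally, in the basis $L_1,\dots,L_n,\partial_{w_1},\dots,\partial_{w_d}$ the matrix defining $\lambda_{\partial r}$ is block triangular up to the order of its rows. Its blocks are the Levi form and the invertible matrix $\partial_wr$.
\end{proof}

\subsection{Stationary discs}
\begin{defi}
Let $\kappa\ge1$. A loop $\gamma=(x,c):\partial\Delta\to P$ of class $H^1$ is a \emph{$\kappa$-stationary lift} for $\theta$ if $Z(x(\zeta))$ and $\zeta^\kappa c(\zeta)\theta(x(\zeta))$ are holomorphic.
\end{defi}

For $\theta=\partial r$ these are the usual lifts of stationary discs \cite{le,tu,be-de}, except that constant discs are allowed. Put
$$\Phi(x,c)=\big(Z(x),\,c\,\theta(x)\big)\in\C^N\times\C^N .$$
Let $\Pi_\kappa$ be the projection which keeps the Fourier modes $<0$ of the first component and the modes $<-\kappa$ of the second. Then $\gamma$ is a $\kappa$-stationary lift exactly when it solves the Riemann--Hilbert problem
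\begin{equation}\label{RH}
\Pi_\kappa\Phi(\gamma)=0 .
\end{equation}

\begin{lemma}\label{lempol}
Let $(\theta,u)$ be a linear pair near $x_0\in M$. If $\gamma=(x,c)$ is a $\kappa$-stationary lift and $x(\partial\Delta)$ is close enough to $x_0$, then $\mu\circ\gamma$ is a trigonometric polynomial of degree at most $\kappa$.
\end{lemma}
\begin{proof}
By polynomial approximation, $u\circ x$ is holomorphic. Hence so is $\zeta^\kappa\mu\circ\gamma$, while $\mu\circ\gamma$ is real.
\end{proof}

\subsection{Weighted coordinates and Bishop discs}\label{secweights}
Assume here that $\hhh$ holds with the integer $e$. We use the normal form of Bloom and Graham (\cite{bl-gr}, \cite[Section 4.5]{ber}), which also covers points of infinite type. It provides coordinates as in \eqref{eqM}, a splitting $w=(w',w'')$ and dilations
$$\Lambda_t(z,w)=(tz,t^{m_1}w_1,\dots,t^{m_d}w_d),\qquad m_j\ge2,$$
with the following properties. The manifolds $M_t=\Lambda_t^{-1}(M)$ depend smoothly on $t\ge0$. The limit is $M_0=M'\times\{\re w''=0\}$, where $M'$ is of finite type at $0$. The weights of $w''$ are larger than $e$. (The variable $w''$ is absent if $M$ is of finite type.) We put $m=\max m_j$, use the coordinates $(z,v)$ on every $M_t$, and let $\Lambda_t$ act trivially on $c$.

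A section of $T^cM$ lowers the weighted order by at most one. Hence
\begin{equation}\label{lead}
\lambda\circ\Lambda_t=t^{e_0}\big(\lambda_0+O(t)\big),\qquad e_0\le e,
\end{equation}
where $\lambda_0\not\equiv0$ is a polynomial, weighted homogeneous in $(z,v)$ and independent of $v''$.

Let $Q$ be a small open cube centered at $0$ in the variables $(z,v)$, on which $M'$ is of finite type. For $x=(z,v)\in Q$ and small $V\in\C^n$, Bishop's equation gives a unique small disc $A^t_{x,V}$ attached to $M_t$, with $z$-component $z+(1-\zeta)V$ and with value $x$ at $\zeta=1$ \cite[Chapter VI]{ber}. As an element of $\mathcal C^2(\partial\Delta)$ it depends smoothly on $(x,V,t)$. We write $A_{x,V}$ for the corresponding discs of $M$, so that $\Lambda_tA^t_{x,V}=A_{\Lambda_tx,tV}$.

\begin{lemma}\label{lemtail}
Let $g$ be a smooth function on $M$ and let $j\ge1$. Then $g\circ A_{x,V}$ is the sum of a trigonometric polynomial of degree less than $j$ and of a remainder which is $O(|V|^j)$ in $H^1$, together with its first derivatives in $x$.
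\end{lemma}
\begin{proof}
By Taylor's formula in $V$, it suffices to show that the term $w^{(l)}$ of order $l$ in $V$ of the $w$-component of $A_{x,V}$ is a polynomial of degree at most $l$ in $\zeta$. Expand the equation $\re w=\varphi(z,\im w)$. By induction on $l$, the function $\re\big((I+i\varphi_v(x))w^{(l)}\big)$ is a trigonometric polynomial of degree at most $l$. Since $w^{(l)}$ is holomorphic and $I+i\varphi_v(x)$ is invertible, the claim follows.
\end{proof}

\section{Construction of stationary discs}

\subsection{Discs at a non-degenerate point}
In this subsection $M$ is of class $\mathcal C^3$. We identify a point of $P$ with the corresponding constant loop.

\begin{theo}\label{theosmall}
Let $(\theta,u)$ be a linear pair with $\lambda_\theta(y_0)\ne0$. There are an arbitrarily small neighborhood $U$ of $y_0$ and a $\mathcal C^1$ submanifold $\mathcal S\subset H^1(\partial\Delta,U)$ of dimension $4N$, made of $1$-stationary lifts, such that:
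\begin{enumerate}[i.]
\item $\mathcal S$ is invariant under rotations of $\partial\Delta$, and $(\gamma,\zeta)\mapsto\gamma(\zeta)$ is of class $\mathcal C^1$ on $\mathcal S\times\partial\Delta$;
\item $\mathcal S$ contains every $y\in U$, and $T_y\mathcal S=\{\eta_0+2\re(\xi\bar\zeta)\ |\ \eta_0\in T_yP,\ \xi\in K_y\}$;
\item for each $\zeta$, the map $\gamma\mapsto\gamma(\zeta)$ is a submersion from $\mathcal S$ to $U$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\lambda_\theta(y)\ne0$ and extend $d_y\Phi$ complex linearly to $\C\otimes T_yP$. Its first component $dZ$ is onto, with kernel $K_y$. On $K_y$ its second component has determinant $\lambda_\theta(y)$. So $d_y\Phi$ is invertible.

The left side of \eqref{RH} is a $\mathcal C^1$ function of $\gamma\in H^1$. Its differential at the constant loop $y$ sends a real loop $\sum\eta_j\zeta^j$ to $\Pi_1\sum d_y\Phi(\eta_j)\zeta^j$. The coefficients $\eta_j$, $j<0$, are arbitrary complex vectors. Therefore the differential is onto, and its kernel $E_y$ is the space described in ii.

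By the implicit function theorem, the solutions near $y_0$ form a $\mathcal C^1$ graph $b\mapsto\gamma_b$ from a ball of $E_{y_0}$ to a ball of its orthogonal complement. The rotations $R_\zeta$ are isometries of $H^1$ which preserve $E_{y_0}$ and the set of solutions. Hence $\gamma_b(\zeta)=\gamma_{R_\zeta b}(1)$. This proves i., because $E_{y_0}$ has finite dimension. Property iii. holds at $y_0$, hence nearby. It remains to keep only the lifts with values in a small neighborhood $U$ of $y_0$.
\end{proof}

\subsection{Discs near a degenerate point}\label{secdeg}
We return to the setting of Section \ref{secweights}. Fix a connected component $W$ of $\{\lambda_0\ne0\}$ in $Q\times\R^d$. For $y=(x,c)$ and small $\xi=(V,a)\in\C^n\times\R^d$, put
$$\gamma^t_{y,\xi}(\zeta)=\big(A^t_{x,V}(\zeta),\ c+(1-\re\zeta)a\big),\qquad g_\xi(y)=\gamma^0_{y,\xi}(-1).$$
We call $(y,\xi)$ a \emph{step} if $\gamma^0_{y,\xi}(\partial\Delta)\subset W$ and $d_yg_\xi$ is invertible. These loops are not stationary in general. We show that at small scales they can be corrected, if poles of order
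$$\kappa=2\nu,\qquad \nu=6e+m+d,$$
are allowed. Note that $\kappa$ depends only on $M$.

\begin{theo}\label{theodeg}
Let $F$ be a smooth CR automorphism with $F(x)=x+O(|x|^{e+2})$, and let $\theta$ be given by Lemma \ref{lempair}. Let $(y_*,\xi)$ be a step, and let $B$ be a closed ball centered at $y_*$ such that $(y,\xi)$ is a step for all $y\in B$. For small $t>0$ there is a $\mathcal C^1$ map $B\ni y\mapsto\tilde\gamma^t_y\in H^1$ such that:
\begin{enumerate}[i.]
\item $\Lambda_t\tilde\gamma^t_y$ is a $\kappa$-stationary lift for $\theta$;
\item $\tilde\gamma^t_y\to\gamma^0_{y,\xi}$ in $\mathcal C^1(B,H^1)$ as $t\to0$.
\end{enumerate}
\end{theo}
\begin{proof}
Constants in this proof may depend on $F$, but not on $t$ or $y$. Write $\Pi=\Pi_\kappa$ and $\gamma=\Lambda_t\gamma^t_{y,\xi}$. The loop $\gamma$ and its derivatives in $y$ are bounded in $\mathcal C^2$, and its $x$-component is $O(t)$. By \eqref{lead} and Lemma \ref{lempair},
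\begin{equation}\label{lower}
|\lambda_\theta\circ\gamma|\ge t^e/C .
\end{equation}
Let $g$ be smooth on $P$ and affine in $c$. By Lemma \ref{lemtail}, for every $j\geq 1$,
\begin{equation}\label{tail}
g\circ\gamma=(\text{trigonometric polynomial of degree}\le j)+O(t^j)
\end{equation}
in $\mathcal C^1(B,H^1)$. In particular $E:=\Pi\Phi(\gamma)$ and $\partial_yE$ are $O(t^\kappa)$ in $H^1$. We need a right inverse for the linearized operator $\LL\eta=\Pi(d_\gamma\Phi\,\eta)$, which acts on real loops $\eta$.

\subsubsection{An estimate for the adjoint}
We use the real scalar product of $L^2$ and its norm. Let $f\in\Pi L^2$ and $h=(h_1,h_2)=\bar f$. Then $h_1$ has only modes $\ge1$ and $h_2$ has only modes $>2\nu$. The adjoint $\LL^*f$ is the real covector $\omega=\re(h\cdot d_\gamma\Phi)$. We have
\begin{align*}
2\omega(\partial_{c_j})&=\theta_j\cdot h_2+\overline{\theta_j\cdot h_2},\\
2\omega(\bar L_k)&=(c\bar L_k\theta)\cdot h_2+\overline{L_kZ\cdot h_1+(cL_k\theta)\cdot h_2}.
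\end{align*}
Apply \eqref{tail} with $j=\nu$ to all the coefficients. Up to errors $O(t^\nu\|h\|)$, the first term of each right side has only modes $>\nu$, and the conjugated term has only modes $<\nu$. By orthogonality, the first terms have norm at most $C(\|\omega\|+t^\nu\|h\|)$. They are the entries of the product of $h_2$ by the matrix which defines $\lambda_\theta$. So \eqref{lower} gives
$$\|h_2\|\le Ct^{-e}\big(\|\omega\|+t^\nu\|h\|\big).$$
Next, $\re(h_1\cdot dZ)=\omega+O(|h_2|)$, and $dZ=(dz,i\,dv)+O(t)$ along $\gamma$. The real and imaginary parts of a function with only positive modes have the same norm. Hence
$$\|h_1\|\le C\big(\|\omega\|+\|h_2\|+t\|h_1\|\big).$$
Since $\nu>e$, the error terms can be absorbed for small $t$, and
\begin{equation}\label{adj}
\|f\|\le Ct^{-e}\|\LL^*f\| .
\end{equation}

\subsubsection{A right inverse}
By \eqref{adj}, the operator $T=\LL\LL^*$ is invertible on $\Pi L^2$, with $\|T^{-1}\|\le Ct^{-2e}$. It is built from $\Pi$, conjugation, and multiplications by matrices which are bounded in $\mathcal C^1$. So its commutator with the rotation of angle $\phi$ has norm $O(|\phi|)$, and that of $T^{-1}$ has norm $O(t^{-4e}|\phi|)$. Taking difference quotients, we see that $T^{-1}$ has norm $O(t^{-4e})$ on $\Pi H^1$. We also have $\partial_yT^{-1}=-T^{-1}(\partial_yT)T^{-1}$. Thus $R=\LL^*T^{-1}$ is a right inverse of $\LL$, and for the $H^1$ norms
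$$\|R\|\le Ct^{-4e},\qquad\|\partial_yR\|\le Ct^{-8e}.$$

\subsubsection{The nonlinear problem}
Norms are now those of $H^1$. Write $\Pi\Phi(\gamma+\eta)=E+\LL\eta+\mathcal N(\eta)$. For small $\eta$,
$$\|\mathcal N(\eta)\|+\|\partial_y\mathcal N(\eta)\|\le C\|\eta\|^2,\qquad\|d_\eta\mathcal N\|\le C\|\eta\| .$$
With $\eta=Rf$, problem \eqref{RH} becomes $f=-E-\mathcal N(Rf)$. Since $\kappa>8e$, the right side is a contraction of a ball of radius $Ct^\kappa$, with ratio $O(t^{\kappa-8e})$. Its fixed point is of class $\mathcal C^1$ in $y$. Differentiating the equation gives
$$\|\partial_yf\|\le C(t^\kappa+t^{2\kappa-12e})\le Ct^\kappa .$$
Therefore $\eta$ and $\partial_y\eta$ are $O(t^{\kappa-8e})$. We set $\tilde\gamma^t_y=\Lambda_t^{-1}(\gamma+\eta)$. It differs from $\gamma^t_{y,\xi}$ by $O(t^{\kappa-8e-m})$ in $\mathcal C^1(B,H^1)$, and $\kappa>8e+m$.
\end{proof}

\section{Geometric properties of stationary discs}

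In the first two subsections, $U$ and $\mathcal S$ are given by Theorem \ref{theosmall}, with $U$ so small that Lemma \ref{lempol} applies. Submanifolds are non-empty and of class $\mathcal C^1$. We often use that the image of a $\mathcal C^1$ map whose rank is at least $\rho$ at some point contains a submanifold of dimension $\rho$.

\subsection{Sets swept by the discs}
Let $\Sigma\subset U$ be a submanifold, possibly a point. Set
$$\mathcal S_\Sigma=\{\gamma\in\mathcal S\ |\ \gamma(1)\in\Sigma\},\qquad G_\Sigma:\mathcal S_\Sigma\times\partial\Delta\to U,\quad G_\Sigma(\gamma,\zeta)=\gamma(\zeta).$$
By Theorem \ref{theosmall} iii., $\mathcal S_\Sigma$ is a submanifold of $\mathcal S$ with the same codimension as $\Sigma$. For the same reason, the rank of $G_\Sigma$ is everywhere at least $\dim\Sigma$.

\begin{lemma}\label{lemsweep}
Let $y\in\Sigma$ and $\zeta\ne1$. The range of $dG_\Sigma$ at $(y,\zeta)$ is $T_y\Sigma+\D_y$. Assume that the rank of $G_\Sigma$ never exceeds the dimension of this space. Then there is a germ of submanifold $\Sigma'$ at $y$, independent of $\zeta\neq1$, such that $G_\Sigma$ is a submersion to $\Sigma'$ near $(y,\zeta)$.
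\end{lemma}
\begin{proof}
The derivative in $\zeta$ vanishes at a constant loop, and
\begin{equation}\label{tangent}
T_y\mathcal S_\Sigma=\{\sigma+2\re(\xi(\bar\zeta-1))\ |\ \sigma\in T_y\Sigma,\ \xi\in K_y\}.
\end{equation}
This gives the range. Under the assumption, the rank is constant near $(y,\zeta)$, and the rank theorem gives a germ $\Sigma'$. Since $G_\Sigma(y,\cdot)\equiv y$, this germ is locally independent of $\zeta$. Finally, $\partial\Delta\setminus\{1\}$ is connected.
\end{proof}

\begin{prop}\label{propfirst}
If $\lambda(y_0)\ne0$, the union of the lifts in $\mathcal S$ through $y_0$ contains a submanifold of $P$ of codimension $d-1$.
\end{prop}
\begin{proof}
We must show that $G_{\{y_0\}}$ has rank greater than $2n+d$ somewhere. Suppose not. Choose holomorphic coordinates in which $y_0=(0,c_0)$ and
$$\varphi_j=\transp\bar zA_jz+O(|z|^3+|z||v|+|v|^2).$$
The germ $\Sigma'$ of Lemma \ref{lemsweep} is tangent to $\D_{y_0}=\{v=0\}$. So it is a graph over $(z,c)$.

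Choose $V$ with $a:=(\transp\bar VA_jV)_j\ne0$, and let $\zeta_0=\pm i$. By \eqref{tangent}, for small $\varepsilon>0$ there is $\gamma\in\mathcal S_{\{y_0\}}$, at distance $O(\varepsilon)$ from $y_0$, whose $(z,c)$-component at $\zeta_0$ equals $(\varepsilon V,c_0)$. Again by \eqref{tangent}, we have in $H^1$
$$z(\zeta)=\varepsilon V\frac{1-\zeta}{1-\zeta_0}+o(\varepsilon),\qquad v(\zeta)=o(\varepsilon).$$
Hence $\re w=\varepsilon^2a\re(1-\zeta)+o(\varepsilon^2)$ in $H^1$. As $w$ is holomorphic and $w(1)=0$, we get $w=\varepsilon^2a(1-\zeta)+o(\varepsilon^2)$. Thus $v(\zeta_0)=\mp\varepsilon^2a+o(\varepsilon^2)$. The two choices of $\zeta_0$ give distinct points of $\Sigma'$ with the same $(z,c)$, which is a contradiction.
\end{proof}

\subsection{Propagation of zeros}
For an integer $k\ge0$, let
$$\ZZ_k=\{y\in P\ |\ \mu(y')=o(|y'-y|^k)\text{ as }y'\to y\}.$$
In particular, $\ZZ_0$ is the zero set of $\mu$.

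\begin{prop}\label{propzeros}
Let $\gamma\in\mathcal S$, $j\in\{1,2,3\}$ and $k\ge3-j$. If $\gamma(\zeta)\in\ZZ_k$ for $j$ distinct values of $\zeta$, then $\gamma(\partial\Delta)\subset\ZZ_{k-3+j}$.
\end{prop}
\begin{proof}
Let $\zeta_1,\dots,\zeta_j$ be these values and let $\delta>0$ be small. Complete them to three nodes by adding $\zeta_1e^{il\delta}$ for $1\le l\le3-j$. If $\gamma'\in\mathcal S$ is within $\delta$ of $\gamma$, then $\mu\circ\gamma'=o(\delta^k)$ at the three nodes, uniformly in $\gamma'$. By Lemma \ref{lempol}, $\zeta\mu(\gamma'(\zeta))$ is a polynomial of degree at most two. Lagrange interpolation gives $\mu\circ\gamma'=o(\delta^{k-3+j})$ on the whole circle. For fixed $\zeta$, the points $\gamma'(\zeta)$ cover a ball of radius $\delta/C$ about $\gamma(\zeta)$, by Theorem \ref{theosmall} iii.
\end{proof}

\subsection{Comparison of two scales}
We now work in the setting of Section \ref{secdeg}. Since $\lambda_0$ does not depend on $v''$, we have $W=W'\times Q''$, where $Q''$ is the $v''$-factor of $Q$. By homogeneity, $\Lambda_tW\subset W$ for $0<t\le1$. Fix a ball $\Omega'\Subset W'$, and put
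$$\Omega=\Omega'\times\tfrac12Q'',\qquad\beta=\frac1{4\kappa}.$$
Every trigonometric polynomial $T$ of degree at most $\kappa$ satisfies
\begin{equation}\label{remez}
\int_{\partial\Delta}|T|^{-\beta}\le C_\kappa\,(\max|T|)^{-\beta}.
\end{equation}
Indeed, $\zeta^\kappa T$ is a product of $2\kappa$ polynomials $\ell$ of degree at most one. Each satisfies $\int|\ell|^{-1/2}\le C(\max|\ell|)^{-1/2}$, and H\"older's inequality gives \eqref{remez}. Integrals are allowed to take the value $+\infty$.

\begin{prop}\label{propscale}
There is a constant $C_0$, depending only on $M$ and the choices above, with the following property. Let $F$ be as in Theorem \ref{theodeg}, let $\mu$ be its moment function, and set
$$J(t)=\int_\Omega|\mu\circ\Lambda_t|^{-\beta}.$$
Then $J(t/2)\le C_0J(t)$ for $0<t\le t_0$, where $t_0>0$ may depend on $F$.
\end{prop}
\begin{proof}
Write $\mu_t=\mu\circ\Lambda_t$. Let $(y_*,\xi)$ be a step and let $U'$ be a neighborhood of $g_\xi(y_*)$. We claim that there are a neighborhood $U_*$ of $y_*$ and a constant $C$, both independent of $F$, such that for small $t$
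\begin{equation}\label{onestep}
\int_{U_*}|\mu_t|^{-\beta}\le C\int_{U'}|\mu_t|^{-\beta}.
\end{equation}
Choose the ball $B$ of Theorem \ref{theodeg} so that $g_\xi$ embeds it in the interior of $U'$. Let $U_*$ be the concentric open ball of half the radius. Choose an arc $I$ about $1$ on which the maps $y\mapsto\gamma^0_{y,\xi}(\zeta)$ are $\mathcal C^1$-close to the identity. Put $\Gamma_\zeta(y)=\tilde\gamma^t_y(\zeta)$. By Theorem \ref{theodeg} ii., for small $t$ the maps $\Gamma_\zeta$, $\zeta\in I\cup\{-1\}$, are embeddings of $B$. Their Jacobians are bounded above and below independently of $t$ and $F$. Moreover $\Gamma_{-1}(B)\subset U'$, and $\Gamma_\zeta(B)\supset U_*$ for $\zeta\in I$. By Lemma \ref{lempol}, inequality \eqref{remez} applies to $\zeta\mapsto\mu_t(\Gamma_\zeta(y))$. Therefore
$$\int_{U_*}|\mu_t|^{-\beta}\le C\int_B\int_I|\mu_t(\Gamma_\zeta(y))|^{-\beta}\le C'\int_B|\mu_t(\Gamma_{-1}(y))|^{-\beta}\le C''\int_{U'}|\mu_t|^{-\beta},$$
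which proves the claim.

Next we show that every point of $W'\times\frac12Q''$ is carried into $\Omega$ by finitely many steps. The derivative of $A^0_{x,V}(\zeta)$ at $V=0$ is $1-\zeta$ times the complex tangent vector with $z$-component $V$. Hence
$$g_\xi(y)=y+Y_\xi(y)+O(|\xi|^2),$$
where $Y_\xi$ is the section of $T^cM_0\oplus\R^d$ with $(z,c)$-component $2\xi$. These vector fields neither involve nor move $v''$, and they are bracket generating on the connected set $W'$. By Chow's theorem, a concatenation of their integral curves leads from the given point to $\Omega$ inside $W$. Now the iterates $(g_{\xi/j})^j$ converge to the time one flow of $Y_\xi$ as $j\to\infty$. For large $j$, the pair $(y,\xi/j)$ is a step for all $y$ in a compact neighborhood of the path in $W$. Since $\Omega$ is open, we obtain the required steps.

Apply \eqref{onestep} along these steps, starting from the last one. Each point of the compact set $\Lambda_{1/2}\overline\Omega\subset W'\times\frac12Q''$ then has a neighborhood on which the integral of $|\mu_t|^{-\beta}$ is at most $CJ(t)$. A finite cover and the change of variables $\Lambda_{1/2}$ finish the proof.
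\end{proof}

\section{Jet determination of CR automorphisms}

Both theorems rest on the following uniqueness statement for linear pairs.

\begin{theo}\label{theolin}
Let $M$ be of class $\mathcal C^3$ and let $(\theta,u)$ be a linear pair. Let $y_0=(x_0,c_0)$ satisfy $\lambda(y_0)\ne0$ and $\lambda_\theta(y_0)\ne0$. Then $u$ vanishes near $x_0$ in each of the following cases:
\begin{enumerate}[i.]
\item $M$ is minimal at $x_0$ and $y_0\in\ZZ_{2d}$;
\item $M$ is minimal at every point near $x_0$ and $y_0\in\ZZ_{d+1}$.
\end{enumerate}
\end{theo}
\begin{proof}
Take $U$ and $\mathcal S$ as in Section 3. Let $\mathcal O\subset U$ be the set of points joined to $y_0$ by a finite chain of lifts in $\mathcal S$, each of which meets the next. By \eqref{recover}, it suffices to show that $\mu$ vanishes near $y_0$.

We begin with a remark. Suppose that a submanifold $\Sigma\subset U$ satisfies $\D|_\Sigma\subset T\Sigma$. Its slices $\{c=\mathrm{const}\}$ are then submanifolds of $M$ of the same codimension, whose tangent spaces contain $T^cM$. So $\Sigma$ has codimension zero as soon as it contains a point above a minimal point of $M$.

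\smallskip
\emph{Case i.} Call a submanifold $\Sigma\subset\mathcal O$ of codimension $q$ in $P$ \emph{good} if $\Sigma\subset\ZZ_{2q}$. By Propositions \ref{propfirst} and \ref{propzeros}, there is a good submanifold of codimension $d-1$. Let $q$ be the least codimension of a good submanifold, and let $\Sigma$ be any good submanifold of codimension $q$.

The map $G_\Sigma$ has constant rank $\dim\Sigma$. This is clear if $q=0$. If $q\ge1$, its image lies in $\mathcal O\cap\ZZ_{2q-2}$, by Proposition \ref{propzeros} with $j=1$. A point of larger rank would then give a good submanifold of codimension $q-1$.

Let $\gamma\in\mathcal S_\Sigma$. By the rank theorem, $G_\Sigma$ maps a neighborhood of $(\gamma,1)$ onto a submanifold of dimension $\dim\Sigma$. This submanifold contains a neighborhood of $\gamma(1)$ in $\Sigma$, so it coincides with $\Sigma$ near $\gamma(1)$. Hence $\gamma(\zeta)\in\Sigma$ for all $\zeta$ near $1$. We may now apply Proposition \ref{propzeros} with $j=3$, and no order is lost: the whole image of $G_\Sigma$ lies in $\ZZ_{2q}$. By the rank theorem again, each point of this image lies on a good submanifold of codimension $q$.

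Since $\mathcal S$ is invariant under rotations, we have proved the following. If one point of a lift in $\mathcal S$ lies on a good submanifold of codimension $q$, then so do all its points. Following a chain back to $y_0$, we find a good submanifold $\Sigma$ of codimension $q$ through $y_0$. As $G_\Sigma$ has rank $\dim\Sigma$, Lemma \ref{lemsweep} gives $\D|_\Sigma\subset T\Sigma$. By the remark, $q=0$. Thus $\mu$ vanishes near $y_0$.

\smallskip
\emph{Case ii.} We take $U$ above the set of minimal points. Let now $q$ be the least integer for which $\mathcal O\cap\ZZ_q$ contains a submanifold $\Sigma$ of codimension $q$. By Propositions \ref{propfirst} and \ref{propzeros}, such an integer exists and $q\le d-1$.

Suppose that $q\ge1$. By the remark, there is $y\in\Sigma$ with $\D_y\not\subset T_y\Sigma$. The rank of $G_\Sigma$ is at most $\dim\Sigma+1$. Otherwise $q\ge2$, and Proposition \ref{propzeros} would give a submanifold of codimension $q-2$ in $\mathcal O\cap\ZZ_{q-2}$. So Lemma \ref{lemsweep} provides a germ $\Sigma'$ at $y$ of codimension $q-1$. Because of the constant loops, $\Sigma'$ contains $\Sigma$ as a hypersurface $\{g=0\}$, with $dg\neq0$. The complex linear extension of $d_yg$ does not vanish on $K_y$.

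In the notation of \eqref{tangent}, the differential of $\gamma\mapsto g(\gamma(\zeta))$ at $y$ is $2\re\big(d_yg(\xi)(\bar\zeta-1)\big)$. Hence
$$\mathcal S'=\{\gamma\in\mathcal S_\Sigma\ |\ g(\gamma(-1))=0\}$$
is a hypersurface of $\mathcal S_\Sigma$ near $y$, with tangent space $\{\re d_yg(\xi)=0\}$. Taking $\xi=0$, and then $\xi$ with $d_yg(\xi)=i$, we see that $\gamma\mapsto\gamma(i)$ is a submersion from $\mathcal S'$ to $\Sigma'$ at $y$. The lifts in $\mathcal S'$ meet $\Sigma$ at $\zeta=1$ and at $\zeta=-1$. Proposition \ref{propzeros} with $j=2$ gives $\Sigma'\subset\mathcal O\cap\ZZ_{q-1}$ near $y$. This contradicts the choice of $q$.

So $q=0$, and $\mathcal O$ contains a good submanifold of codimension zero. The argument of Case i. carries it to $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $p=0$, choose $c_0$ with $\lambda(0,c_0)\ne0$, and let $(\theta,u)$ be given by Lemma \ref{lempair}. Since $u(0)=0$ and $d_0u=0$, we have $\lambda_\theta(0,c_0)\ne0$. If $u=o(|x|^k)$, then $(0,c_0)\in\ZZ_k$. Theorem \ref{theolin} gives $u=0$ near $0$.
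\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$, $\beta$ and $C_0$ be as in Proposition \ref{propscale}. Choose an integer $k>e$ with $2^{\beta k}>C_0$. It depends only on $M$ and $p$. It suffices to show that a smooth CR automorphism $F$ with the $k$-jet of the identity at $0$ is the identity.

Suppose that it is not. We may assume that $M$ is connected and that the pair $(\theta,u)$ of Lemma \ref{lempair} is defined on $M$. Since $M$ is everywhere minimal, $u$ does not vanish identically on any non-empty open subset of $M$.

By \eqref{lead} and Lemma \ref{lempair}, we can decrease $t_0$ so that $\lambda$ and $\lambda_\theta$ have no zero on the compact set $\Lambda_{t_0}\overline\Omega$. By Theorem \ref{theolin} i., this set does not meet $\ZZ_{2d}$. Thus, near each of its points, some directional derivative of $\mu$ of order at most $2d$ is bounded away from zero. By the sublevel set estimate of van der Corput, the set $\{|\mu|<s\}$ has measure $O(s^{1/2d})$ there. Since $\beta<1/(2d)$, we obtain $J(t_0)<\infty$. Proposition \ref{propscale} then gives
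$$J(2^{-j}t_0)\le C_0^{\,j}J(t_0),\qquad j\ge0 .$$
On the other hand, $|\mu\circ\Lambda_t|\le Ct^k$ on $\Omega$, so that $J(2^{-j}t_0)\ge2^{\beta kj}/C'$. For large $j$ this contradicts $2^{\beta k}>C_0$.
\end{proof}

\end{document}
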